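\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\title{Irreversibility and typicality: A sharp result for the Ehrenfest model and for lattice gases of any shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far a single trajectory of a relaxing gas departs from its average, and for how long it remains typical. We treat the symmetric exclusion process on an arbitrary finite weighted graph, of which the Ehrenfest model is a special case. For every region and every observation time, the largest expected maximal deviation of the number of particles in the region is given, up to universal constants, by an explicit integral of a one-particle quantity. The upper bound holds for all initial conditions, however far from equilibrium, and it is already attained in equilibrium. A necessary and sufficient condition for typicality in the thermodynamic limit follows. For the Ehrenfest model with $N$ particles we also obtain the constant: from any initial state, the maximal deviation in $T$ steps is asymptotic to $\sqrt{(N/2)\ln(T/N)}$ whenever $N\ll T=e^{o(N)}$.
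\end{abstract}

\maketitle

\section{Introduction}

A macroscopic system prepared far from equilibrium relaxes in the same way each time the experiment is repeated, although its microscopic laws do not distinguish past from future. In Boltzmann's explanation this behavior is \emph{typical}: exceptions exist, but their weight vanishes as the number $N$ of particles grows~\cite{lebowitz}. For dilute gases the idea was made rigorous by Lanford for short times~\cite{lanford}, and by Deng, Hani and Ma for long times~\cite{dhm}.

Stochastic models allow more quantitative questions. Following Ref.~\cite{cerino}, Baldovin, Caprini and Vulpiani~\cite{bcv} considered the number $n_t$ of particles in one of the two boxes of the Ehrenfest model~\cite{ehrenfest}, and its maximal deviation from the average,
\begin{equation}
\delta_T=\max_{0\le t\le T}|n_t-\langle n_t\rangle|\,.
\end{equation}
They proved that $\delta_T<N^b$ with probability tending to one, for $T=O(N)$ and $b>2/3$ (the range allowed by their constraints on the exponents).

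This leaves three questions. How narrow is the stripe that contains a typical trajectory? For how long does the trajectory stay in it? What happens when the boxes have a shape and the particles hinder each other? In this paper we answer the three questions with a single formula. It gives matching upper and lower bounds on $\delta_T$ for symmetric lattice gases with exclusion, in any geometry and at any time. No scaling limit, spectral gap or separation of time scales is assumed.

Sec.~\ref{Sec:2} discusses earlier work. In Sec.~\ref{Sec:3} we describe the model and state the results, which are proved in Sec.~\ref{Sec:4} and summarized in Sec.~\ref{Sec:5}. Two appendices contain the martingale estimates and the computation of the constant for the Ehrenfest model.

\section{Remarks about trajectories, time scales and earlier results}
\label{Sec:2}

For the Ehrenfest model in continuous time, much can be read from the theory of density-dependent Markov chains. Kurtz's central limit theorem gives fluctuations of order $\sqrt N$ over a bounded number of relaxation times~\cite{kurtz}, and explicit error bounds are found in Ref.~\cite{darling}. Pardoux~\cite{pardoux} and Prodhomme~\cite{prodhomme} found the time scales of moderate deviations near a stable equilibrium, and Ref.~\cite{bbl} proves concentration along the relaxation. These results concern a fixed number of macroscopic variables with a closed evolution. In a vessel with spatial structure, instead, $n_t$ is not Markovian and may have arbitrarily many relaxation times. Other approaches to typicality use concentration inequalities for the free gas and the Kac ring~\cite{debievre}, or algorithmic randomness~\cite{dekkers}.

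For symmetric exclusion, concentration at a single time is known on any graph~\cite{borcea,pemantle}, and time integrals were studied on $\mathbb Z^d$ in Ref.~\cite{redig}. Hydrodynamic limits hold in very general media, on bounded macroscopic time intervals, when the motion of one particle has a scaling limit~\cite{nagy,jara,faggionato}. On $\mathbb Z$, the equilibrium current obeys a functional central limit theorem~\cite{peligrad}. Adding up single-time bounds gives $\delta_T=O(\sqrt{N\ln T})$, but this cannot be the general answer: slowing down the dynamics makes $\ln T$ arbitrarily large and leaves the size of the deviations unchanged. We know of no earlier two-sided estimate of $\delta_T$, or criterion for typicality, valid in all geometries.

Several of our tools are classical. The martingale representation is a discrete form of Nagy's~\cite{nagy}. The form of the answer is that of the Dudley--Fernique theorem on stationary Gaussian processes~\cite{dudley,fernique,talagrand}, and our chaining starts at a level that depends on the required confidence, as in Ref.~\cite{dirksen}. The passage from Gaussian variables to random signs by truncation comes from the theory of random series~\cite{marcus,ledoux}. What is new is the result for the particle system, which is neither Gaussian nor stationary. In particular we identify the time scale at which the Gaussian formula must be cut off, and show that nothing else enters the answer.

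\section{The Ehrenfest model in any geometry: results}
\label{Sec:3}

\subsection{Description and basic properties}

Let $V$ be a finite set of sites, each holding at most one particle, and let $\eta_t\in\{0,1\}^V$ be the configuration at time $t=0,1,2,\dots$. At every step, independently of the past, the pair of distinct sites $\{x,y\}$ is selected with probability $p(x,y)=p(y,x)$, and the contents of the two sites are exchanged. With the remaining probability nothing happens. We assume only that
\begin{equation}
\label{eq:rules}
\sum_{\{x,y\}}p(x,y)\le1\,,\qquad \sum_{y\ne x}p(x,y)\le\frac12\quad\text{for all }x\,.
\end{equation}
The second condition rules out deterministic oscillations. We split $V$ into two arbitrary boxes $A$ and $B$, and call $n_t$ the number of particles in $A$. Brackets denote the average over the dynamics for a fixed initial configuration $\eta_0$.

The Ehrenfest model with $N\ge2$ particles is obtained by taking $N$ disjoint pairs of sites, each with one site in $A$, one in $B$, one particle, and $p=1/N$. Other choices describe lattice vessels joined by channels, porous media or long-range jumps.

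Let $P$ be the transition matrix of one particle: it is symmetric and stochastic, with off-diagonal entries $p(x,y)$. By Eq.~\eqref{eq:rules} its eigenvalues $\mu_j$ lie in $[0,1]$. Let $f$ be the indicator function of $A$, with coordinates $a_j$ in an orthonormal basis of eigenvectors. Given $\eta_{t-1}$, the average of $\eta_t$ is $P\eta_{t-1}$, so that $\langle n_t\rangle=P^tf\cdot\eta_0$.

The central quantity is the \emph{exchange function}
\begin{equation}
\label{eq:phi}
\phi(t)=\sum_{x\in A,\,y\in B}P^t(x,y)=\sum_ja_j^2\,(1-\mu_j^t)\,,
\end{equation}
extended to real $t\ge0$ by linear interpolation. It is the mean number of particles found in $B$ at time $t$ if initially $A$ is full and $B$ is empty. It is nondecreasing and concave, with $\phi(0)=0$ and $\phi(1)\le1$. Hence
\begin{equation}
\label{eq:concave}
\phi(t)\le\min\{t,|A|,|B|\}\,,\qquad \phi(\kappa t)\le\kappa\,\phi(t)\quad\text{for }\kappa\ge1\,.
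\end{equation}
In the Ehrenfest model $\phi(t)=\frac N2[1-(1-2/N)^t]$ at integer times.

Below, $c$ and $C$ are positive universal constants whose values may change from line to line, and $\asymp$ means equality up to such constants.

\subsection{A heuristic picture}

Cut $[0,T]$ into $e^u$ windows of length $s=Te^{-u}$. In one window about $\phi(s)$ particles are exchanged, and the fluctuation of $n_t$ is of order $\sqrt{\phi(s)}$. The largest fluctuation among all the windows should then be of order $\sqrt{u\phi(s)}$. Inside that window we can repeat the selection on a finer scale, gaining a new term each time $u$ doubles. The procedure must stop when $\sqrt{u\phi(s)}$ exceeds the number $\phi(s)$ of particles available.

This suggests the following definitions. For an integer $T\ge1$, let $\Phi=\phi(T)$ and $\psi(u)=\phi(Te^{-u})$. Since $\psi$ is continuous and nonincreasing, the equation $\psi(u)=u$ has a unique solution $u_*\ge0$. We set
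\begin{equation}
\label{eq:gamma}
\Gamma_T=\int_0^{u_*}\sqrt{\frac{\phi(Te^{-u})}{u}}\,du\,.
\end{equation}
On $[0,u_*]$ we have $u_*\le\psi\le\Phi$. On $[0,1]$ we have $\psi\ge\Phi/e$ by Eq.~\eqref{eq:concave}, so that $u_*\ge\min\{1,\Phi/e\}$. Therefore
\begin{equation}
\label{eq:elementary}
2u_*\le\Gamma_T\le2\sqrt{\Phi u_*}\le2\Phi\,,\qquad \Gamma_T\ge\frac2e\min\{\Phi,\sqrt\Phi\}\,.
\end{equation}

\subsection{Maximal deviations from the average}

Our main result is that this picture is always correct. The next two statements hold \emph{for every system satisfying Eq.~\eqref{eq:rules}, every box $A$ and every integer $T\ge1$}.

\emph{(i) For every initial configuration and every $z\ge1$,}
\begin{equation}
\label{eq:upper}
\langle\delta_T\rangle\le C\,\Gamma_T\,,\qquad
\mathrm{Prob}\Bigl(\delta_T>C\bigl[\Gamma_T+\sqrt{\Phi z}+z\bigr]\Bigr)\le e^{-z}\,.
\end{equation}

\emph{(ii) The mean of $\langle\delta_T\rangle$ over all $\eta_0\in\{0,1\}^V$ is at least $c\,\Gamma_T$. Moreover, for every $0<N<|V|$ there is an initial configuration with exactly $N$ particles such that}
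\begin{equation}
\label{eq:lower}
\langle\delta_T\rangle\ge c\,\alpha\,\Gamma_T\,,\qquad \alpha=\frac{\min\{N,|V|-N\}}{|V|}\,.
\end{equation}

In particular,
\begin{equation}
\label{eq:main}
\max_{\eta_0}\,\langle\delta_T\rangle\asymp\Gamma_T\,.
\end{equation}
The uniform distribution on $\{0,1\}^V$ is an equilibrium state. Thus no preparation, however far from equilibrium, produces deviations larger than the equilibrium ones by more than a universal factor.

A criterion for typicality follows at once. \emph{Consider any sequence of systems, boxes and times $T$, with $N\to\infty$ and $\alpha$ bounded away from zero. Then $\delta_T/N\to0$ in probability, uniformly over the initial configurations with $N$ particles, if and only if}
\begin{equation}
\label{eq:criterion}
\text{for every }\varepsilon>0\,,\qquad \phi\bigl(Te^{-\varepsilon N}\bigr)\le\varepsilon N\quad\text{for all large }N\,.
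\end{equation}
Indeed $\delta_T\le N$, so convergence in probability is the same as convergence in mean. By (i) and (ii), this is equivalent to $\Gamma_T=o(N)$. Since $\Phi\le|V|=O(N)$, Eq.~\eqref{eq:elementary} shows that this is equivalent to $u_*=o(N)$. Finally, $u_*\le\varepsilon N$ holds exactly when $\psi(\varepsilon N)\le\varepsilon N$. In words, typicality lasts for the time needed to exchange a macroscopic number of particles, multiplied by any factor $e^{o(N)}$, and no longer.

For the Ehrenfest model, (i) gives $\langle\delta_T\rangle=O(\sqrt N)$ when $T=O(N)$. At longer times the constant can be found as well. In Appendix~\ref{App:B} we show that, uniformly in $n_0$,
\begin{equation}
\label{eq:ehrenfest}
\frac{\delta_T}{\sqrt{(N/2)\ln(T/N)}}\to1\quad\text{in probability,}\qquad\text{if } \frac TN\to\infty\,,\quad \frac{\ln T}{N}\to0\,.
\end{equation}
The stripe $\pm N^b$ of Ref.~\cite{bcv} therefore works for every $1/2<b<1$, and the trajectory first leaves it at a time $\exp[(2+o(1))N^{2b-1}]$. Equation~\eqref{eq:ehrenfest} is a discrete-time version, for arbitrary initial states, of the exit-time estimates of Refs.~\cite{pardoux,prodhomme}. We include it to complete the comparison with Ref.~\cite{bcv}.

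\section{A sharp analytical result}
\label{Sec:4}

Write $X_t=n_t-\langle n_t\rangle$. Two estimates on the dynamics are derived in Appendix~\ref{App:A}. For every $\eta_0$, all integers $t,s\ge0$ and all $z>0$,
\begin{align}
\label{eq:increment}
\mathrm{Prob}\Bigl(|X_{t+s}-X_t|>3\sqrt{\phi(s)z}+8z\Bigr)&\le2e^{-z}\,,\\
\label{eq:window}
\mathrm{Prob}\Bigl(\max_{0\le r\le s}|X_{t+r}-X_t|>3\phi(s)+3\sqrt{\phi(s)z}+8z\Bigr)&\le2e^{-z}\,.
\end{align}
The second one controls a whole window at once, however many exchanges take place in it. The same appendix gives
\begin{equation}
\label{eq:moments}
\langle X_T^4\rangle\le C\,\Phi(1+\Phi)\,,\qquad\text{and}\qquad \langle\delta_T\rangle\le33\,\Phi\quad\text{if }\Phi\le1/4\,.
\end{equation}
We use the time scales $s_k=Te^{-2^k}$, for integers $k\ge0$, and put $\phi_k=\phi(s_k)=\psi(2^k)$. By the monotonicity of $\psi$,
\begin{equation}
\label{eq:sumint}
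\int_{2^k}^{2^{k+1}}\sqrt{\frac{\psi(u)}u}\,du\le\sqrt{2^k\phi_k}\le2\int_{2^{k-1}}^{2^k}\sqrt{\frac{\psi(u)}u}\,du\,.
\end{equation}

\subsection{Upper bound}

Fix $z\ge1$. Let $\ell$ be the smallest integer with $2^\ell\ge z$, and let $K$ be the smallest integer $K\ge\ell$ with $2^K\ge u_*$. Then
\begin{equation}
\label{eq:K}
\phi_K\le u_*\le2^K\le\max\{2z,2u_*\}\le2z+\Gamma_T\,.
\end{equation}
Let $\Omega_k$ be the set of multiples of $\lfloor s_k\rfloor+1$ in $[0,T]$. It has at most $2e^{2^k}$ elements. For an integer $t\in[0,T]$, let $\pi_k(t)$ be the last element of $\Omega_k$ not exceeding $t$, so that $t-\pi_k(t)\le\lfloor s_k\rfloor$.

We apply the estimates above as follows, replacing their parameter $z$ by $5\cdot2^k$ for times in $\Omega_k$:
\begin{itemize}
\item Eq.~\eqref{eq:increment} between $0$ and each $t\in\Omega_\ell$;
\item Eq.~\eqref{eq:increment} between $\pi_{k-1}(t)$ and $t$, for each $t\in\Omega_k$ and $\ell<k\le K$;
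\item Eq.~\eqref{eq:window} on the window of length $\lfloor s_K\rfloor$ that starts at each $t\in\Omega_K$.
\end{itemize}
The probability that at least one of these bounds fails is at most
\begin{equation}
8\sum_{k\ge\ell}e^{-4\cdot2^k}\le e^{-2^\ell}\le e^{-z}\,.
\end{equation}
Suppose that none fails. Given $t$, put $t_K=\pi_K(t)$ and $t_{k-1}=\pi_{k-1}(t_k)$. Since $X_0=0$ and $\phi_K\le2^K$,
\begin{equation}
\begin{aligned}
|X_t|&\le|X_{t_\ell}|+\sum_{k=\ell+1}^K|X_{t_k}-X_{t_{k-1}}|+|X_t-X_{t_K}|\\
&\le C\Bigl[\sqrt{2^\ell\Phi}+\sum_{k=\ell}^{K-1}\sqrt{2^k\phi_k}+2^K\Bigr]\,.
\end{aligned}
\end{equation}
Every index in the last sum satisfies $2^k<u_*$, so the sum is at most $2\Gamma_T$ by Eq.~\eqref{eq:sumint}. With Eq.~\eqref{eq:K} and $2^\ell\le2z$, this proves the second inequality in Eq.~\eqref{eq:upper}.

Integrating it gives $\langle\delta_T\rangle\le C(\Gamma_T+\sqrt\Phi+1)$. If $\Phi\ge1/4$, this is at most $C\Gamma_T$ by Eq.~\eqref{eq:elementary}. If $\Phi<1/4$, the same conclusion follows from Eqs.~\eqref{eq:moments} and~\eqref{eq:elementary}. Statement (i) is proved.

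\subsection{Lower bound}

We now draw $\eta_0$ uniformly, so that the variables $\sigma_x=2\eta_0(x)-1$ are independent random signs. The symbol $\mathbb E$ denotes the average over all randomness, while $X_t$ is still centered at fixed $\eta_0$. We will use the Sudakov--Fernique inequality~\cite{fernique,ledoux}: if two centered Gaussian vectors satisfy $\mathbb E(U_t-U_{t'})^2\le\mathbb E(U'_t-U'_{t'})^2$ for all $t,t'$, then $\mathbb E\max_tU_t\le\mathbb E\max_tU'_t$.

\emph{A single time.} The uniform distribution is invariant. Subtracting the variance of $\langle n_T\rangle$ from that of $n_T$, we get
\begin{equation}
\mathbb EX_T^2=\frac{|f|^2-|P^Tf|^2}4=\frac{\phi(2T)}4\ge\frac\Phi4\,.
\end{equation}
We may assume $\Phi>0$, since otherwise $\Gamma_T=0$. H\"older's inequality and Eq.~\eqref{eq:moments} then give
\begin{equation}
\label{eq:single}
\mathbb E\,\delta_T\ge\mathbb E|X_T|\ge\frac{(\mathbb EX_T^2)^{3/2}}{(\mathbb EX_T^4)^{1/2}}\ge c\min\{\Phi,\sqrt\Phi\}\,.
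\end{equation}
By Eq.~\eqref{eq:elementary}, this proves $\mathbb E\,\delta_T\ge c\Gamma_T$ when $u_*<2400$.

From now on let $u_*\ge2400$, and redefine $K\ge3$ as the largest integer with $300\cdot2^K\le u_*$. Then
\begin{equation}
\label{eq:large}
s_k\ge\phi_k\ge u_*\ge300\cdot2^K\qquad\text{for }k\le K\,.
\end{equation}
Put $\Lambda=\sum_{k=3}^K\sqrt{2^k\phi_k}$. We use $u_*<300\cdot2^{K+1}$, rescale $u$ by $300$, and apply the monotonicity of $\psi$, Eq.~\eqref{eq:sumint} and $\Phi\le e^8\phi_3$. The result is
\begin{equation}
\label{eq:Lambda}
\Gamma_T\le\sqrt{300}\int_0^{2^{K+1}}\sqrt{\frac{\psi(u)}u}\,du\le\sqrt{300}\,\bigl(2\sqrt{8\Phi}+\Lambda\bigr)\le C\Lambda\,.
\end{equation}

\emph{A tree of observation times.} Let $d_k=\lceil s_k\rceil\le2s_k$ and $m_k=2^{2^{k-2}}$. Let $S$ be the set of times
\begin{equation}
t=\sum_{k=3}^K2j_kd_k\,,\qquad j_k\in\{0,\dots,m_k-1\}\,.
\end{equation}
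We call $j_3,\dots,j_K$ the digits of $t$. There are at most $e^{2^k}$ strings $(j_3,\dots,j_k)$. For $k\ge3$ we have $2m_kd_k\le4m_ks_k\le s_{k-1}\le d_{k-1}$. By backward induction, the digits after the $k$th contribute at most $d_k$ to $t$. Hence $S\subset[0,d_2]\subset[0,T]$. If the digits of $t$ and $t'$ first differ at level $k$, then $d_k\le|t-t'|\le d_{k-1}$, and so
\begin{equation}
\label{eq:treephi}
\phi_k\le\phi(|t-t'|)\le2\phi_{k-1}\,.
\end{equation}

Attach to the content of each site, whether particle or hole, a label equal to its initial position, and let the labels follow the exchanges (the stirring construction~\cite{liggett}). Let $A_t\subset V$ be the set of labels that are in $A$ at time $t$. These sets are independent of $\eta_0$, have $|A|$ elements, and satisfy
\begin{equation}
\label{eq:stirring}
n_t-\frac{|A|}2=\frac12\sum_{x\in A_t}\sigma_x\,.
\end{equation}
For $t<t'$, the number $|A_t\setminus A_{t'}|$ has the law of $|A|-n_{t'-t}$ for the initial configuration $\eta_0=f$. Its mean is $\phi(t'-t)$. Apply Eq.~\eqref{eq:increment} with $z=\phi(t'-t)/100$. For $t,t'\in S$, Eqs.~\eqref{eq:large} and~\eqref{eq:treephi} show that $|A_t\setminus A_{t'}|$ is between $1/2$ and $3/2$ times its mean, except with probability $2e^{-3\cdot2^K}$.

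There are at most $\frac12e^{2\cdot2^K}$ pairs in $S$, and the symmetric difference satisfies $|A_t\triangle A_{t'}|=2|A_t\setminus A_{t'}|$. Thus, with probability at least $1/2$,
\begin{equation}
\label{eq:good}
\phi_k\le|A_t\triangle A_{t'}|\le6\phi_{k-1}\qquad\text{whenever }t,t'\in S\text{ first differ at level }k\,.
\end{equation}
Fix a realization of the exchanges for which Eq.~\eqref{eq:good} holds. For independent symmetric variables $\xi=(\xi_x)$ define
\begin{equation}
W(\xi)=\mathbb E_\xi\max_{t\in S}\sum_{x\in A_t}\xi_x\,,
\end{equation}
where the average is over $\xi$ only. We claim that $W(\sigma)\ge c\Lambda$.

\emph{Gaussian variables.} First let $g=(g_x)$ be standard Gaussian. Put $r_k^2=\phi_k-\phi_{k+1}$ for $k<K$, and $r_K^2=\phi_K$. With independent standard Gaussian variables indexed by the strings of digits, define
\begin{equation}
Z_t=\frac1{\sqrt2}\sum_{k=3}^Kr_k\,G_{j_3\dots j_k}\,.
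\end{equation}
If $t,t'$ first differ at level $k$, then $\mathbb E(Z_t-Z_{t'})^2=\phi_k\le|A_t\triangle A_{t'}|$. The Sudakov--Fernique inequality gives $W(g)\ge\mathbb E\max_tZ_t$.

Choose the digits one after the other, each time maximizing the new variable $G$. The maximum of $m_k$ independent standard Gaussian variables has mean at least $c\sqrt{\ln m_k}$, which is of order $2^{k/2}$. Since $r_k\ge\sqrt{\phi_k}-\sqrt{\phi_{k+1}}$ for $k<K$, summation by parts yields
\begin{equation}
\label{eq:gauss}
W(g)\ge c\sum_{k=3}^K2^{k/2}r_k\ge c\,(1-2^{-1/2})\,\Lambda=:c_0\Lambda\,.
\end{equation}

\emph{From Gaussian variables to signs.} Put $\omega=c_0/126$. Split $g_x=g'_x+g''_x$, where $g''_x=g_x$ if $|g_x|>R$ and $g''_x=0$ otherwise. Choose the constant $R$ so large that $\mathbb E[(g_x'')^2\cosh(g''_x/\omega)]\le2\omega^2$. From $\cosh y\le1+\frac12y^2\cosh y$ we obtain
\begin{equation}
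\mathbb E\,e^{\lambda g''_x}\le e^{\omega^2\lambda^2}\qquad\text{for }|\lambda|\le1/\omega\,.
\end{equation}
Let $t^{(k)}$ be obtained from $t\in S$ by setting the digits after the $k$th to zero, so that $t^{(2)}=0$ and $t^{(K)}=t$. Let $I_k(t)$ be the sum of $g''_x$ over $A_{t^{(k)}}$ minus the sum over $A_{t^{(k-1)}}$. By Eq.~\eqref{eq:good}, it consists of at most $6\phi_{k-1}$ independent terms $\pm g''_x$. As $t$ varies there are at most $e^{2^k}$ different variables $I_k(t)$. Jensen's inequality therefore gives
\begin{equation}
\mathbb E_g\max_tI_k(t)\le\frac{2^k+6\omega^2\lambda^2\phi_{k-1}}\lambda=7\omega\sqrt{2^k\phi_{k-1}}\,,\qquad \lambda=\frac1\omega\sqrt{\frac{2^k}{\phi_{k-1}}}\,.
\end{equation}
This value of $\lambda$ is allowed by Eq.~\eqref{eq:large}; it is here that the cutoff at $u_*$ is essential. The sum over $A_0$ has mean zero, and $\phi_2\le e^4\phi_3$. Summing over $k$, we get
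\begin{equation}
W(g'')\le7\omega\,(e^2+\sqrt2)\,\Lambda\le63\,\omega\Lambda=\frac{c_0}2\Lambda\,.
\end{equation}
Together with Eq.~\eqref{eq:gauss}, this gives $W(g')\ge c_0\Lambda/2$.

The variables $g'_x$ have the law of $\sigma_x|g'_x|$, with $|g'_x|\le R$. The function $(y_x)\mapsto\mathbb E_\sigma\max_t\sum_{x\in A_t}y_x\sigma_x$ is convex and even in each coordinate. On $[0,R]^V$ it is therefore largest when all $y_x=R$. Hence $W(g')\le R\,W(\sigma)$, and the claim follows.

For the other realizations of the exchanges we still have $W(\sigma)\ge0$. Equations~\eqref{eq:stirring} and~\eqref{eq:Lambda} now give
\begin{equation}
\label{eq:uncentered}
\mathbb E\max_{t\le T}\Bigl(n_t-\frac{|A|}2\Bigr)\ge c\,\Gamma_T\,.
\end{equation}

\emph{Subtracting the average.} We have $\langle n_t\rangle-|A|/2=\frac12\sigma\cdot P^tf$, and
\begin{equation}
|P^tf-P^{t'}f|^2=\sum_ja_j^2(\mu_j^t-\mu_j^{t'})^2\le|\phi(t)-\phi(t')|\,.
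\end{equation}
We compare $g\cdot P^tf$ with a standard Brownian motion $\mathcal B$ observed at the times $\phi(t)$. Jensen's inequality, with $\mathbb E|g_x|=\sqrt{2/\pi}$, and the Sudakov--Fernique inequality give
\begin{equation}
\mathbb E\max_{t\le T}\sigma\cdot P^tf\le\sqrt{\frac\pi2}\,\mathbb E\max_{t\le T}g\cdot P^tf\le\sqrt{\frac\pi2}\,\mathbb E\max_{v\le\Phi}\mathcal B_v=\sqrt\Phi\,.
\end{equation}
By Eq.~\eqref{eq:uncentered}, $\mathbb E\,\delta_T+\frac12\sqrt\Phi\ge c\Gamma_T$. Since $\Phi\ge u_*\ge1$, Eq.~\eqref{eq:single} gives $\sqrt\Phi\le C\,\mathbb E\,\delta_T$. We conclude that $\mathbb E\,\delta_T\ge c\Gamma_T$.

\emph{Fixed number of particles.} For a real vector $h$, put
\begin{equation}
\|h\|=\Bigl\langle\max_{t\le T}\bigl|(\mathbf 1_{A_t}-P^tf)\cdot h\bigr|\Bigr\rangle\,.
\end{equation}
This is a seminorm that vanishes on constant vectors, and $\|\eta_0\|=\langle\delta_T\rangle$. We have shown that some configuration $\eta$ satisfies $\|\eta\|\ge c\Gamma_T$. Let $\bar\eta$ be its density. The vector $h=N/|V|+\alpha(\eta-\bar\eta)$ has entries in $[0,1]$ with sum $N$, so it is a convex combination of configurations with $N$ particles. Since $\|h\|=\alpha\|\eta\|$, one of them satisfies Eq.~\eqref{eq:lower}. This completes the proof of (ii).

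\subsection{Some examples}

Suppose that for some $H\ge1$, $0<\theta\le T$ and fixed $\beta>0$ we have $\phi(\theta)\ge cH$, and $\phi(t)\le CH\min\{1,(t/\theta)^\beta\}$ for all $t\le T$. Then, with constants depending on those in the assumption,
\begin{equation}
\label{eq:onescale}
\Gamma_T\asymp\min\Bigl\{H,\sqrt{H\ln(eT/\theta)}\Bigr\}\,.
\end{equation}
The upper bound follows from $\Gamma_T\le2\Phi$ and by extending the integral~\eqref{eq:gamma} to infinity. The lower bound follows from $\psi(u)\ge cH/e$ for $u\le\ln(eT/\theta)$. The Ehrenfest model with $T\ge N$ is the case $H=\theta=N$, $\beta=1$.

Next take a large cube $\{1,\dots,L\}^d$, with $L$ even and the same probability $p$ for all nearest-neighbor pairs. Let $A$ be the half $x_1\le L/2$. Apart from the constant, only the modes $\cos[\pi j(x_1-\frac12)/L]$ with odd $j<L$ appear in $f$. They have $a_j^2\asymp L^d/j^2$ and $1-\mu_j\asymp pj^2/L^2$. Hence $\phi(t)\asymp L^{d-1}\min\{pt,\sqrt{pt},L\}$, and Eq.~\eqref{eq:onescale} with $\beta=1/2$ gives
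\begin{equation}
\max_{\eta_0}\,\langle\delta_T\rangle\asymp
\begin{cases}
L^{(d-1)/2}\,(pT)^{1/4} & 1\le pT\le L^2\,,\\[2pt]
\min\bigl\{L^d,\sqrt{L^d\ln(e\,pT/L^2)}\bigr\} & pT\ge L^2\,.
\end{cases}
\end{equation}

In general the whole integral~\eqref{eq:gamma} is needed. For each $k=0,\dots,K$ take $2^{2K-k}$ disjoint Ehrenfest pairs with $p=e^{2^k}/T$, where $T$ is large enough for Eq.~\eqref{eq:rules} to hold. The number of pairs is $N\asymp4^K$, and
\begin{equation}
\psi(u)\asymp\sum_{k=0}^K2^{2K-k}\min\{1,e^{2^k-u}\}\,.
\end{equation}
This is at most $CN/u$ for all $u\ge1$, and at least $cN/u$ for $1\le u\le2^K$. No single time scale suggests a deviation $\sqrt{u\psi(u)}$ larger than $C\sqrt N$, and yet $\Gamma_T\asymp\sqrt N\ln N$.

\section{Conclusions}
\label{Sec:5}

The typicality found in Ref.~\cite{bcv} depends neither on the independence of the particles nor on the absence of spatial structure. For every symmetric lattice gas with exclusion, the average curve $\phi(t)$ of one relaxation experiment fixes the width of the stripe that contains the single trajectories, through Eq.~\eqref{eq:main}. The same curve fixes the lifetime of typicality, through Eq.~\eqref{eq:criterion}.

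Outside the Ehrenfest model our estimates are sharp only up to universal factors. The lower bound concerns the equilibrium average and the worst initial configuration; it cannot hold for every configuration, since a full vessel does not evolve. At a fixed number of particles the two bounds differ by the factor $\alpha$, so they do not settle the dilute limit. Dynamics for which the average density obeys a nonlinear equation are not covered by this method.

\appendix

\section{Derivation of Eqs.~\eqref{eq:increment}, \eqref{eq:window} and \eqref{eq:moments}}
\label{App:A}

We first recall a form of Freedman's inequality~\cite{freedman}. Let $M_i$, $0\le i\le m$, be a martingale with $M_0=0$ and increments bounded by $J$. Suppose that the sum $Q_i$ of the conditional variances of its first $i$ increments never exceeds a number $v$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the process $\exp(\lambda M_i-\lambda^2Q_i)$ is a supermartingale for $|\lambda|\le1/J$. The maximal inequality with $\lambda=\pm\min\{\sqrt{z/v},1/J\}$ gives
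\begin{equation}
\label{eq:freedman}
\mathrm{Prob}\Bigl(\max_i|M_i|>2\sqrt{vz}+2Jz\Bigr)\le2e^{-z}\,.
\end{equation}
With $\lambda^{-2}=\max\{v,J^2\}$ we also have $1+\lambda^4\langle M_m^4\rangle/24\le\langle\cosh\lambda M_m\rangle\le1+2\lambda^2v$, that is,
\begin{equation}
\label{eq:fourth}
\langle M_m^4\rangle\le48\,v\max\{v,J^2\}\,.
\end{equation}

For a function $h$ on $V$, define the martingale increment $D_r(h)=h\cdot(\eta_r-P\eta_{r-1})$. An exchange of $x$ and $y$ changes $h\cdot\eta$ by at most $|h(x)-h(y)|$. Hence $|D_r(h)|\le2(\max h-\min h)$ and, whatever the configuration, the conditional variance of $D_r(h)$ is at most
\begin{equation}
\sum_{\{x,y\}}p(x,y)\,[h(x)-h(y)]^2=h\cdot(1-P)h\,.
\end{equation}
Telescoping gives $X_t=\sum_{r=1}^tD_r(P^{t-r}f)$, and so
\begin{equation}
X_{t+s}-X_t=\sum_{r=1}^tD_r\bigl(P^{t-r}(P^s-1)f\bigr)+\sum_{r=t+1}^{t+s}D_r(P^{t+s-r}f)\,.
\end{equation}
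All these test functions take values in $[-1,1]$, so we may take $J=4$. Summing geometric series, we bound the total conditional variance by
\begin{equation}
\sum_ja_j^2\,\frac{(1-\mu_j^s)^2+(1-\mu_j^{2s})}{1+\mu_j}=\sum_ja_j^2\,\frac{2(1-\mu_j^s)}{1+\mu_j}\le2\phi(s)\,.
\end{equation}
Equation~\eqref{eq:freedman} now gives Eq.~\eqref{eq:increment}, and Eq.~\eqref{eq:fourth} gives the first part of Eq.~\eqref{eq:moments}.

To treat a window, note that $f-P^rf$ is nonnegative on $A$, with sum $\phi(r)$, and nonpositive on $B$, with sum $-\phi(r)$. Therefore
\begin{equation}
\label{eq:deterministic}
|(f-P^rf)\cdot h|\le\phi(r)\qquad\text{for every }h\in[0,1]^V\,.
\end{equation}
The process $Y_r=P^{s-r}f\cdot\eta_{t+r}$, $0\le r\le s$, is a martingale with increments $D_{t+r}(P^{s-r}f)$. As above, we may take $J=4$ and $v=2\phi(s)$. By Eq.~\eqref{eq:deterministic}, $|n_{t+r}-Y_r|\le\phi(s)$ and $|\langle n_{t+r}\rangle-\langle n_t\rangle|\le\phi(s)$. Thus
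\begin{equation}
|X_{t+r}-X_t|\le|Y_r-Y_0|+3\phi(s)\,,
\end{equation}
and Eq.~\eqref{eq:window} follows from Eq.~\eqref{eq:freedman}.

Finally let $t=0$, $s=T$ and $\Phi\le1/4$. The integer $|n_r-n_0|$ is at most $|Y_r-Y_0|+1/2$, and hence at most $4(Y_r-Y_0)^2$. Doob's $L^2$ inequality gives $\langle\max_r|n_r-n_0|\rangle\le32\Phi$. Since $|\langle n_r\rangle-n_0|\le\Phi$, we obtain $\langle\delta_T\rangle\le33\Phi$.

\section{Scaling law for $\delta_T$ in the Ehrenfest model}
\label{App:B}

Let $N\ge3$ and $\rho=1-2/N$. Then $X_t=\rho X_{t-1}+\xi_t$, where $\xi_t$ is the step $n_t-n_{t-1}=\pm1$ minus its conditional mean $1-2n_{t-1}/N$.

Fix $0<\varepsilon\le N$, and cover the times $1,\dots,T$ with at most $1+T\varepsilon^2/N^2$ blocks of $w=\lceil N^2/\varepsilon^2\rceil$ consecutive times. If a block ends at $t_1$, then $\rho^{t_1-t}X_t=\sum_{r\le t}\rho^{t_1-r}\xi_r$ is a martingale for $t\le t_1$. Its $r$th increment lies conditionally in an interval of length $2\rho^{t_1-r}$. By the maximal form of Hoeffding's inequality~\cite{hoeffding}, the probability that $|X_t|\ge\varepsilon$ somewhere in the block is at most
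\begin{equation}
2\exp\Bigl[-\frac{1-\rho^2}2\,\rho^{2(w-1)}\varepsilon^2\Bigr]\le2\exp\Bigl[-\frac{2\varepsilon^2}N\Bigl(1-\frac1N-\frac{4N}{\varepsilon^2}\Bigr)\Bigr]\,.
\end{equation}
Hence, for all $n_0$ and $T$,
\begin{equation}
\mathrm{Prob}(\delta_T\ge\varepsilon)\le2e^{10}\Bigl(1+\frac{T\varepsilon^2}{N^2}\Bigr)e^{-2\varepsilon^2/N}\,.
\end{equation}
In the limit of Eq.~\eqref{eq:ehrenfest}, this tends to zero for $\varepsilon^2=(1+\gamma)(N/2)\ln(T/N)$ and any fixed $\gamma>0$.

For the opposite bound fix $0<\gamma<1$, and put $\varepsilon^2=(1-\gamma)(N/2)\ln(T/N)$, so that $\varepsilon=o(N)$. Let $q=2/(1-\gamma/2)>2$ and $t_0=\lceil\kappa N\rceil$. Condition on $X_t=x$, with $t\ge t_0$ and $|x|<\varepsilon$. Then $|1-2n_t/N|\le e^{-2\kappa}+o(1)$. If the constant $\kappa$ is large enough, the conditional variance $v=1-(1-2n_t/N)^2$ of $\xi_{t+1}$ satisfies $qv\ge q'$ for a fixed $q'>2$.

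Let $U=q(X_{t+1}^2-x^2)/N$. Since $|X_{t+1}-x|\le2$, we have $U=o(1)$ uniformly. Its conditional mean is
\begin{equation}
\frac qN\bigl[v-(1-\rho^2)x^2\bigr]\ge\frac{qv}N-\frac{4qx^2}{N^2}\,.
\end{equation}
Also $X_{t+1}=y\pm1$, where $y=x-\langle n_{t+1}\rangle+\langle n_t\rangle$ satisfies $|y-x|\le1$. The conditional variance of $U$ is thus $4q^2vy^2/N^2\ge4q^2v(x^2-2\varepsilon)/N^2$. From $e^U\ge1+U+(1-o(1))U^2/2$ we find, for large $N$,
\begin{equation}
\langle e^U\,|\,X_t=x\rangle-1\ge\frac{qv}N+\frac{2qx^2}{N^2}\bigl[(1-o(1))\,qv-2\bigr]-o\Bigl(\frac1N\Bigr)\ge\frac1N\,.
\end{equation}
Let $\tau$ be the first time $t\ge t_0$ with $|X_t|\ge\varepsilon$. We have shown that $\exp(qX_t^2/N)-t/N$ is a submartingale between $t_0$ and $\tau$. If $\tau>t_0$, then $|X_t|\le\varepsilon+2$ throughout this interval. Optional stopping gives
\begin{equation}
\langle\tau\rangle\le t_0+Ne^{q(\varepsilon+2)^2/N}=O(N)+(1+o(1))\,N\Bigl(\frac TN\Bigr)^{\frac{1-\gamma}{1-\gamma/2}}=o(T)\,.
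\end{equation}
By Markov's inequality, $\mathrm{Prob}(\delta_T<\varepsilon)\le\mathrm{Prob}(\tau>T)\to0$. All the estimates are uniform in $n_0$, and Eq.~\eqref{eq:ehrenfest} follows.

\end{document}
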